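\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pdim}{p\,dim}
\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\Findim}{Fin.dim}
\DeclareMathOperator{\filt}{filt}
\DeclareMathOperator{\Add}{Add}
\newcommand{\lamod}{\Lambda\text{\rm -mod}}
\newcommand{\pinf}{{\mathcal P}^\infty(\Lambda\text{\rm -mod})}
\newcommand{\Pinf}{{\mathcal P}^\infty(\Lambda\text{\rm -Mod})}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\limfilt}{\overrightarrow{\filt}}

\begin{document}

\title[Finite projective dimension and direct limits]
{An Elementary Passage from Finite to Infinite Dimensional Modules
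of Finite Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be an Artin algebra whose finitely generated modules of finite
projective dimension form a contravariantly finite subcategory of $\lamod$.
Huisgen-Zimmermann and Smal\o\ proved that every $\Lambda$-module of finite
projective dimension is then a direct limit of modules finitely filtered by
the minimal approximations of the simple modules, so that the little and big
finitistic dimensions of $\Lambda$ agree. We give a short, self-contained
proof by induction on the projective dimension. The inductive step consists
of minimizing a length and forming a single cokernel.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Lambda$ is an Artin algebra with center $k$, and modules are
left $\Lambda$-modules. We write $\Pinf$ for the category of all modules of
finite projective dimension, and $\cP=\pinf$ for its intersection with the
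category $\lamod$ of finitely generated modules. The suprema of the projective
dimensions in these two categories are the big and little finitistic
dimensions, $\Findim\Lambda$ and $\findim\Lambda$. They may differ \cite{HZ},
so the objects of $\Pinf$ cannot always be obtained as direct limits of
objects of $\cP$. Our purpose is to give an elementary proof of the theorem of
Huisgen-Zimmermann and Smal\o\ \cite{HZS} that they can be so obtained when
$\cP$ is contravariantly finite.

We recall the terminology, which goes back to Auslander and Smal\o\ \cite{AS}.
A {\it $\cP$-approximation} of $N\in\lamod$ is a map $A\to N$, with $A\in\cP$,
through which all maps from objects of $\cP$ to $N$ factor. If every
$N\in\lamod$ has one, $\cP$ is {\it contravariantly finite}. In that case,
choose approximations $A_i\to S_i$ of the simple modules $S_1,\dots,S_n$, for
instance the minimal ones. Let $\filt(A_1,\dots,A_n)$ consist of the modules
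having a finite chain of submodules with factors among the $A_i$, and let
$\limfilt(A_1,\dots,A_n)$ consist of the direct limits of such modules over
directed sets. Auslander and Reiten \cite{AR} showed that the objects of $\cP$
are the direct summands of those of $\filt(A_1,\dots,A_n)$. The theorem in
question \cite[Theorems 4.1 and 4.4]{HZS} asserts that
\[
\Pinf=\limfilt(A_1,\dots,A_n)
\quad\text{and}\quad \Findim\Lambda=\findim\Lambda .
\]

The original proof first reduces to countably generated modules. It then
modifies an entire direct system of projective resolutions by means of a
relatively injective cogenerator $I$ of $\cP$, and splits the limit using the
$\Sigma$-pure injectivity of $I$ and the structure of $\Add(I)$. Angeleri
H\"ugel and Trlifaj \cite{AT} later found a more conceptual route through
infinite dimensional tilting theory. They show that the cotorsion pair
generated by $\cP$ is induced by a finitely generated tilting module, and they
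identify its left-hand class with $\Pinf$. See \cite{MS} for a summary of that
approach, and \cite{AM,KS} for related work on cotorsion pairs.

The proof given here (Theorem 4.1) needs no countable reduction, purity,
tilting modules or cotorsion pairs. Nor does it use minimality of
approximations or any vanishing of Ext. The reason is that we treat one
finitely generated submodule at a time: in Section 2 we show that its
inclusion into a module of finite projective dimension factors through $\cP$.
This is the only new step. Section 3 contains two known facts, due to
Auslander--Reiten and to Lenzing, which turn such factorizations into the
required direct system. We include their proofs, so that the whole argument is
in view. The theorem is assembled in Section 4.

We use the following standard facts freely. Submodules of finitely generated
modules are finitely generated, and $\Hom_\Lambda(X,Y)$ has finite length over
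$k$ for $X,Y\in\lamod$. If two terms of a short exact sequence lie in $\cP$,
so does the third.

\section{Finitely generated submodules factor through $\pinf$}

Suppose that $M=F/K$ with $F$ free. If $K$ were a directed union of submodules
$U\in\cP$, then $M$ would be a direct limit of modules $F_0/U\in\cP$, with
$F_0$ finitely generated and free. Induction, however, only provides maps
$U\to K$, and these may have kernels. We will make such a map injective by
adding a second component, chosen to vanish on the finitely many relations we
need to preserve.

\begin{proposition}
Suppose that there is a module $I\in\cP$ such that each object of $\cP$ embeds
in a finite direct sum of copies of $I$. Then, for each $M\in\Pinf$ and each
finitely generated submodule $X$ of $M$, the inclusion $X\to M$ factors
through an object of $\cP$.
\end{proposition}

\begin{proof}
We use induction on $\pdim M$. If $M$ is projective, it is a direct summand of
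a free module, and the inclusion factors through any finitely generated free
submodule of the latter which contains $X$. Otherwise, write $M=F/K$ with $F$
free, so that $\pdim K<\pdim M$. Choose a finitely generated submodule
$G\subseteq F$ mapping onto $X$, and identify $X$ with $G/L$, where
$L=G\cap K$.

For each finitely generated module $W$ with $L\subseteq W\subseteq K$, let
\[
H(W)=\{\,g|_L \mid g\in\Hom_\Lambda(W,I)\,\}\subseteq\Hom_\Lambda(L,I).
\]
Fix $W$ so that the $k$-module $H(W)$ has the least possible length. By
induction, the inclusion $W\to K$ factors as
\[
W\xrightarrow{\ a\ }U\xrightarrow{\ b\ }K\qquad\text{with } U\in\cP .
\]
Since $W\subseteq b(U)$, we have $H(b(U))\subseteq H(W)$, and equality holds
by the choice of $W$. Now take an embedding $e:U\to I^r$. The $r$ components
of $ea|_L$ lie in $H(W)=H(b(U))$, so there is a map $v:b(U)\to I^r$ with
$v|_L=ea|_L$.

Let $F_0$ be a finitely generated free submodule of $F$ containing $G+b(U)$,
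and define
\[
j:U\longrightarrow F_0\oplus I^r,\qquad
j(u)=\bigl(b(u),\ e(u)-vb(u)\bigr).
\]
If $j(u)=0$, then $b(u)=0$ and hence $e(u)=0$. Thus $j$ is injective, and
$C=\Coker j$ belongs to $\cP$. For $x\in L$ we have $ja(x)=(x,0)$, so the map
$G\to F_0\oplus I^r$, $x\mapsto(x,0)$, induces a map $G/L\to C$. The
projection onto $F_0$ sends $j(U)$ into $K$, so it induces a map $C\to F/K$.
The composite $G/L\to C\to F/K$ sends $x+L$ to $x+K$; it is the inclusion
$X\to M$.
\end{proof}

\noindent{\it Remarks.} 1. The device of adding a component in a cogenerator
of $\cP$ and passing to the cokernel comes from \cite[Lemma 4.2]{HZS}. There
the added components have to be compatible along a direct system, and have to
be split off again in the limit. The correction term $vb$ removes both tasks.

2. The choice of $W$ is the usual proof that an inverse system of modules of
finite length, here the $\Hom_\Lambda(W,I)$, satisfies the Mittag-Leffler
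condition. The use of this condition on systems of Hom groups is familiar from
the work of Raynaud and Gruson \cite{RG}.

\section{Remarks on filtrations and direct limits}

Applied to an identity map, our first observation is the result of Auslander
and Reiten mentioned above \cite[Proposition 3.8]{AR}. The pushout in the
proof is the one used by Gentle and Todorov for extensions of covariantly
finite subcategories; see \cite[Theorem 1.1]{Chen}.

\begin{observation}
Let $f_i:A_i\to S_i$, $1\le i\le n$, be $\cP$-approximations of the simple
modules. Then each map $\varphi:C\to N$ with $C\in\cP$ and $N\in\lamod$
factors through an object of $\filt(A_1,\dots,A_n)$.
\end{observation}

\begin{proof}
We use induction on the length of $N$, the case $N=0$ being trivial. Choose an
epimorphism $\pi:N\to S_i$ for some $i$, and a map $\psi:C\to A_i$ with
$f_i\psi=\pi\varphi$. We may assume that $\psi$ is onto. Indeed, take an
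epimorphism $q:Q\to A_i$ with $Q$ finitely generated and projective, choose
$q':Q\to N$ with $\pi q'=f_iq$, and replace $C$, $\varphi$, $\psi$ by
$C\oplus Q$, $(\varphi,q')$, $(\psi,q)$.

Now $C'=\Ker\psi$ lies in $\cP$, and $\varphi(C')\subseteq\Ker\pi$. By
induction, $\varphi|_{C'}$ factors as $C'\to B'\to\Ker\pi$ with
$B'\in\filt(A_1,\dots,A_n)$. Hence $\varphi$ factors through the pushout $B$
of $B'\leftarrow C'\hookrightarrow C$. The exact sequence
$0\to B'\to B\to A_i\to0$ shows that $B\in\filt(A_1,\dots,A_n)$.
\end{proof}

The second observation is a form of Lenzing's criterion \cite{Len}.

\begin{observation}
Let $\mathcal C$ be a class of finitely generated modules, and let $M$ be any
module. If the inclusion of each finitely generated submodule of $M$ factors
through an object of $\mathcal C$, then $M$ is a direct limit of objects of
$\mathcal C$.
\end{observation}

\begin{proof}
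For each finitely generated $X\subseteq M$, fix a factorization
$X\xrightarrow{a_X}B_X\xrightarrow{b_X}M$ of the inclusion with
$B_X\in\mathcal C$. Then $\Img b_X$ is finitely generated and contains $X$.
Order the pairs $(X,s)$, $s\in\mathbb N$, by
\[
(X,s)<(Y,t)\iff s<t\ \text{ and }\ \Img b_X\subseteq Y .
\]
This relation is transitive, and any two pairs $(X,s)$, $(Y,t)$ lie strictly
below $(\Img b_X+\Img b_Y,\,s+t+1)$. Attach the module $B_X$ to $(X,s)$, and
the map $a_Yb_X:B_X\to B_Y$ to $(X,s)<(Y,t)$. Since $b_Ya_Yb_X=b_X$, this is a
direct system, and the $b_X$ induce a map from its limit to $M$. That map is
surjective because $X\subseteq\Img b_X$. It is injective because the
transition maps $a_Yb_X$ annihilate $\Ker b_X$.
\end{proof}

\section{The structure of $\Pinf$ in the contravariantly finite case}

We can now prove the theorem of Huisgen-Zimmermann and Smal\o.

\begin{theorem}
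Suppose that $\cP=\pinf$ is contravariantly finite in $\lamod$, and let
$A_1,\dots,A_n$ be $\cP$-approximations, minimal or not, of the simple
modules. Then
\[
\Pinf=\limfilt(A_1,\dots,A_n).
\]
In particular, all modules of finite projective dimension are direct limits of
objects of $\cP$, and
\[
\Findim\Lambda=\findim\Lambda=\max_{1\le i\le n}\pdim A_i .
\]
\end{theorem}

\begin{proof}
Let $E$ be the injective envelope of $S_1\oplus\dots\oplus S_n$. It is
finitely generated, since $\Lambda$ is an Artin algebra, and so it has a
$\cP$-approximation $I\to E$. Each $U\in\cP$ embeds in some $E^r$, and this
embedding lifts to a map $U\to I^r$, which is again injective. Thus
Proposition 2.1 applies.

Let $M\in\Pinf$. The inclusion of any finitely generated submodule of $M$
factors through some $C\in\cP$, and by Observation 3.1 the identity of $C$
factors through an object of $\filt(A_1,\dots,A_n)$. Observation 3.2 now gives
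$M\in\limfilt(A_1,\dots,A_n)$.

Conversely, put $d=\max_i\pdim A_i$. The objects of $\filt(A_1,\dots,A_n)$
have projective dimension at most $d$. As $\Tor$ commutes with direct limits,
the objects of $\limfilt(A_1,\dots,A_n)$ have flat dimension at most $d$. Flat
modules over an artinian ring are projective \cite[Theorem P]{Bass}, so their
projective dimension is at most $d$ as well. This proves the equality of the
two categories, together with
$\Findim\Lambda\le d\le\findim\Lambda\le\Findim\Lambda$.
\end{proof}

Proposition 2.1 also gives direct access to the covariant finiteness obtained
in \cite[Corollary 4.5]{HZS}. For the extension of this consequence to
arbitrary resolving subcategories, see \cite{KS} and \cite{Chen}.

\begin{corollary}
If $\cP$ is contravariantly finite in $\lamod$, then each $X\in\lamod$ admits
a map $X\to C$, with $C\in\cP$, through which all maps from $X$ to objects of
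$\cP$ factor.
\end{corollary}

\begin{proof}
Let $g_\alpha:X\to C_\alpha$ run through all maps from $X$ to a set of
representatives of the isomorphism classes in $\cP$. The projective dimensions
of the $C_\alpha$ are bounded by Theorem 4.1, and products of projective
modules over an Artin algebra are projective \cite{Chase}. Hence
$\prod_\alpha C_\alpha\in\Pinf$. By Proposition 2.1, applied to its image, the
map $(g_\alpha):X\to\prod_\alpha C_\alpha$ factors through a map $X\to C$ with
$C\in\cP$. So does each $g_\alpha$.
\end{proof}

\end{document}
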